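# Exact Localization Law for Chaotic Resonance States at a Partial Transport Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** A partial transport barrier localizes the resonance states of an open chaotic system. This effect has been described by classical measures, conjectured to apply when Planck's constant $h$ is much smaller than both the flux $\Phi$ across the barrier and the size $|\Omega|$ of the opening. We model the chaotic dynamics on the two sides by circular unitary ensembles and derive the joint distribution of decay rate and localization exactly, for every $h$. The longest-lived states localize completely behind the barrier if and only if $|\Omega|\ge\Phi$. From the natural decay rate upward, the localization becomes a classical function of the decay rate if and only if $\Phi+|\Omega|\gg h$, so the flux need not be resolved. This function can differ at order one from the prediction of the $\gamma$-natural measure.

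---

Transport in the chaotic sea of a generic Hamiltonian system is slowed down by partial barriers, each transmitting a flux $\Phi$ per time step [1]. In a closed system the ratio $\Phi/h$ decides whether eigenstates notice such a barrier [2,3]. Once the system is opened, resonance states may concentrate on one side even for $\Phi\gg h$ [4]. This matters, for example, for the emission of optical microcavities [5].

Semiclassical limits of resonance states are conditionally invariant measures (CIMs) [6,7], and many CIMs share the same decay rate $\gamma$. Körber, Bäcker, and Ketzmerick [8] proposed the $\gamma$-natural CIM. For a barrier between regions $A_1$ and $A_2$, with the opening $\Omega$ in $A_1$, their main result is the weight

$$
\mu_\gamma(A_1)=\frac{\mu_{\rm nat}(A_1)-c_\gamma}{1-c_\gamma},\qquad 
c_\gamma=(1-e^{\gamma-\gamma_{\rm nat}})(1-e^{-\gamma_{\rm nat}})\frac{|A_1||A_2|}{|\Omega|\Phi},\tag{1}
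$$

where $\mu_{\rm nat}$ is the natural CIM and $\gamma_{\rm nat}$ its decay rate. They derived Eq. (1) for a classical baker map and compared it numerically with resonance states. They left open what happens for $h\approx\Phi,|\Omega|$ and how the decay rates are distributed.

Later work improved the choice of the measure [9–11]. For maps randomized within phase-space cells, Clauß and Ketzmerick [10] obtained an extremum principle by assuming independent random vectors in the cells. Ketzmerick, Lorenz, and Schmidt [11] turned it into a general conjecture, which selects the CIM by minimizing a Kullback–Leibler divergence. Both concern the limit $h\to0$ at fixed classical geometry. Exact distributions of decay rates are known for a single chaotic region [12,13], and the spreading of eigenvectors over two subsystems has been studied for coupled Ginibre matrices [14]. We know of no exact result for resonance states at a partial barrier.

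In this Letter we solve the random-matrix version of the model of Ref. [8] at arbitrary $h$. We obtain (i) the exact joint distribution of decay rate and localization, which answers both open questions for this model, (ii) a sharp transition of the longest-lived states at $|\Omega|=\Phi$, and (iii) a necessary and sufficient condition for quantum-to-classical correspondence, with a uniform error bound. All statements are proved in the Supplemental Material.

*Partial-barrier map.*—The Hilbert space has dimension $N=1/h$, and region $A_k$ has dimension $N_k=|A_k|/h$. Each region contains $n=\Phi/h$ exchange states, and $A_1$ also contains $m=|\Omega|/h$ states of the opening. This leaves $L_1=N_1-n-m$ and $L_2=N_2-n$ further states. We assume $n,m,L_1,L_2\ge1$.

As in Ref. [8], the quantum map is $U=MEO$. Here $O$ deletes the states of the opening, $E$ swaps the exchange states of the two regions, and $M=M_1\oplus M_2$ is the dynamics inside the regions. We take $M_1$ and $M_2$ to be independent Haar-distributed unitary matrices. This is the local randomization of Refs. [10,11] with the cells $A_1$ and $A_2$. The natural CIM and $e^{-\gamma_{\rm nat}}$ are the leading eigenvector and eigenvalue of

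$$
F=\begin{pmatrix}L_1/N_1&n/N_2\\ n/N_1&L_2/N_2\end{pmatrix}.
$$

Let $U\psi=z\psi$ with $\|\psi\|=1$ and $|z|^2=\lambda=e^{-\gamma}>0$. The state has weight $u_0$ on the opening, $\phi_k$ on the exchange states of $A_k$, and $r_k$ on the rest of $A_k$. Its weights in the two regions are $w_1=u_0+\phi_1+r_1$ and $w_2=\phi_2+r_2$. Unitarity of $M_k$ gives

$$
\phi_2+r_1=\lambda w_1,\qquad \phi_1+r_2=\lambda w_2 .\tag{2}
$$

Let $p_k$ be the share of the weight arriving in $A_k$ that has just crossed the barrier. We write

$$
\bar p_k=1-p_k,\quad \epsilon=e^\gamma-1,\quad y=p_2+\epsilon,\quad P=p_1+p_2,\quad S=P+\epsilon .
$$

The positive solutions of Eq. (2) are then parametrized by $\gamma>0$ and $0<p_1,p_2<1$:

$$
w_1=\frac yS,\quad w_2=\frac{p_1}S,\quad u_0=\lambda\epsilon,\quad \phi_1=\lambda p_2w_2,\quad \phi_2=\lambda p_1w_1,\quad r_k=\lambda\bar p_kw_k .\tag{3}
$$

*Exact localization law.*—Almost surely $U$ has $N-m$ nonzero eigenvalues. Our main result is that, for all $n,m,L_1,L_2\ge1$, their mean number per $d\gamma\,dp_1dp_2$ is

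$$
\rho=\mathcal C\,e^{-(N-2)\gamma}\,\epsilon^{m-1}(p_1p_2)^{n-1}\,\bar p_1^{\,L_1-1}\bar p_2^{\,L_2-1}\,\frac{S^{m-1}}{y^m}\,Q,\qquad Q=\sum_{i=1}^6K_iW_i .\tag{4}
$$

The constant is

$$
\mathcal C=\frac{(N_1-1)!\,(N_2-1)!}{(m-1)!\,(n-1)!^2\,(L_1-1)!\,(L_2-1)!}.
$$

The coefficients $K_i$ depend on $\gamma$ but not on $p_1,p_2$:

$$
K_i=\sum_{j=0}^{n-1-\sigma}\binom{n-1}{j}\binom{n-1}{j+\sigma}e^{(2j+\sigma)\gamma}\,I_1(j+d_1)\,I_2(j+d_2),\tag{5}
$$

$$
I_k(j)=N_k\int_0^1t^j(1-t)^{N_k-L_k-j}(1+\epsilon t)^{L_k-1}\,dt .\tag{6}
$$

The shifts $(d_1,d_2,\sigma)$ and the functions $W_i$ are listed in Table I.

**Table I.** The six terms of Eq. (4). The last column is used in Eq. (7).

| $i$ | $(d_1,d_2,\sigma)$ | $W_i$ | $\widehat W_i$ |
|---|---|---|---|
| 1 | $(0,0,0)$ | $P^2$ | $(x+g\bar w)^2$ |
| 2 | $(1,0,0)$ | $e^\gamma P^2+\epsilon\bar p_1(p_1+e^\gamma p_2)$ | $(x+g)(x+g\bar w)$ |
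| 3 | $(0,1,0)$ | $p_2(e^\gamma p_1+y)^2/y$ | $x(x+g)$ |
| 4 | $(1,1,0)$ | $e^\gamma y(p_2+\epsilon\bar p_1)+e^{2\gamma}p_1p_2(p_1+2y+\epsilon)/y$ | $(x+gw)^2+xg\bar w$ |
| 5 | $(1,1,1)$ | $\epsilon\bar p_2\,[\epsilon\bar p_1+p_1(e^\gamma p_1+p_2)/y]$ | $g^2w^2+g\bar w(x+g\bar w)$ |
| 6 | $(2,1,1)$ | $e^\gamma\epsilon\,p_1\bar p_2S/y$ | $g\bar w(x+g)$ |

Given $(\gamma,p_1,p_2)$, the five components of $\psi$ point in independent, uniformly distributed directions. Equation (4) therefore fixes the distribution of the entire resonance state. Integrating over $p_1$ and $p_2$ gives the density $\rho(\gamma)$ of decay rates. Normalizing at fixed $\gamma$ gives the distribution of the localization $w_1=y/S$, which we denote by ${\rm Prob}(\,\cdot\,|\gamma)$.

*Quantum localization transitions.*—We first consider the quantum regime $h\approx\Phi,|\Omega|$. Let $N\to\infty$ at fixed $n$ and $m$, with $N_k/N\to a_k>0$. Put $g=N\gamma$, $w=w_1$, and $\bar w=1-w$. For each $g>0$, the fraction of resonances per $dg\,dw$ converges in $L^1(dw)$ to

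$$
\begin{aligned}
\rho_\infty(g,w)={}&\frac{a_1^{n+m+1}a_2^{n+1}}{(m-1)!\,(n-1)!^2}\,\frac{g^{m-1}\bar w^{\,n-1}}{w^{n+m+2}}\,e^{-a_1g\bar w/w}\\
&\times\int_0^\infty[x(x+g)]^{n-1}e^{-(a_2+a_1\bar w/w)x}\sum_{i=1}^6\widehat K_i\widehat W_i\,dx .
\end{aligned}\tag{7}
$$

Here $\widehat K_i$ is Eq. (5) without the exponential factor and with $I_k(j)$ replaced by

$$
\widehat I_k(j)=\int_0^1t^j(1-t)^{N_k-L_k-j}e^{-a_kg(1-t)}dt .
$$

Note that $N_1-L_1=n+m$ and $N_2-L_2=n$ are fixed. All integrands are polynomials times exponentials, so $\rho_\infty$ is an elementary function. It is positive for all $0<w<1$. In this regime the decay rate does not determine the localization.

Next we consider the longest-lived states, $\gamma\to0$, at any fixed $N$. Up to factors bounded above and below, their density is

$$
\rho(\gamma)\asymp\begin{cases}\gamma^{\min(n,m)-1},&m\ne n,\\ \gamma^{n-1}\ln(1/\gamma),&m=n.\end{cases}\tag{8}
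$$

The narrower of the two constrictions thus sets the exponent. The localization changes at the same threshold.

For $|\Omega|\ge\Phi$ we find $w_1\to0$ in probability, so the states localize completely behind the barrier. For $|\Omega|<\Phi$ the weight instead has a limiting density on $(0,1)$. When $N\to\infty$ as above, this density becomes proportional to

$$
\frac{w^{n-m-1}(1-w)^{n-1}}{[a_1(1-w)+a_2w]^{2n+1}} .\tag{9}
$$

For equal areas this is a beta distribution with mean $(\Phi-|\Omega|)/(2\Phi-|\Omega|)$. Equation (1) does not show this transition, as its limit for $\gamma\to0$ is always positive.

*Classical localization.*—At fixed $\gamma$, the factors of Eq. (4) with large exponents combine to $e^H$, where

$$
H=n\ln(p_1p_2)+L_1\ln\bar p_1+L_2\ln\bar p_2+m\ln(S/y).\tag{10}
$$

For $\gamma\ge\gamma_{\rm nat}$ this function has exactly one critical point in the open unit square, its maximum. It solves

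$$
\frac{L_1p_1}{\bar p_1}=n+mw_2,\qquad \frac{L_2p_2}{\bar p_2}=n-mw_2\frac{p_2}{y}.\tag{11}
$$

We call the corresponding weight $w_1=w_{\rm cl}(\gamma)$. Multiplying Eq. (11) by $h$ leaves only classical areas, so $w_{\rm cl}$ does not depend on $h$.

Label the five components of $\psi$ by $c$, with dimension $n_c$, weight $u_c$, and region $k(c)$. By Eq. (3), $H$ equals $\sum_cn_c\ln(u_c/w_{k(c)})$ up to a function of $\gamma$. Maximizing it is the selection principle of Refs. [10,11], with the cells weighted by area. The variational description of $w_{\rm cl}$ is therefore due to those works. Equation (4) exhibits their functional inside an exact distribution, and this allows us to determine when it applies.

*Quantum-to-classical correspondence.*—Let $\nu=n+m=(\Phi+|\Omega|)/h$, and assume $L_1,L_2\ge\delta N$ for some $\delta>0$. There are constants $c,C>0$, depending only on $\delta$, such that for all $\gamma\ge\gamma_{\rm nat}$ and $t>0$

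$$
{\rm Prob}\big(|w_1-w_{\rm cl}(\gamma)|>t\;\big|\;\gamma\big)\le C\nu^{16}e^{-c\nu t^2}.\tag{12}
$$

The deviations are thus at most of order $\sqrt{\ln\nu/\nu}$. This is optimal up to the logarithm, since at fixed classical geometry $w_1$ has Gaussian fluctuations of order $\sqrt h$. If $\nu\gg\ln N$, then with probability tending to one every individual state with $\gamma\ge\gamma_{\rm nat}$ is close to $w_{\rm cl}$.

Conversely, for bounded $\nu$, Eqs. (4) and (7) show that the fluctuations at $\gamma$ of order $h$ do not vanish. Correspondence throughout $\gamma\ge\gamma_{\rm nat}$ therefore holds if and only if

$$
(\Phi+|\Omega|)/h\to\infty .
$$

The divergence may be arbitrarily slow, and only the sum matters. A barrier with a single channel produces classical localization once the opening is resolved, and so does a wide barrier with a single escape channel. Neither case is covered by a semiclassical limit at fixed geometry.

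Finally we compare with Eq. (1). At the natural decay rate $w_{\rm cl}=\mu_{\rm nat}(A_1)$. This proves, for the present model, the transition with $|\Omega|/\Phi$ observed in Ref. [8]. The agreement does not extend to larger rates. For $\Phi\to0$ at fixed $\gamma>0$, $|\Omega|$, and $|A_k|$,

$$
w_{\rm cl}\to\min\Big\{1,\,(1-e^{-\gamma})\frac{|A_1|}{|\Omega|}\Big\},\qquad 
\mu_\gamma(A_1)\to\frac{\epsilon|A_1|}{|\Omega|+\epsilon|A_1|}.\tag{13}
$$

At the escape rate of the isolated region $A_1$, where $e^{-\gamma}=1-|\Omega|/|A_1|$, the resonance states lie entirely in $A_1$. Equation (1) gives $|A_1|/(2|A_1|-|\Omega|)$, which is close to $1/2$ for a small opening.

*Outlook.*—Several problems remain. (a) Our results concern the random-matrix model. They prove nothing about the deterministic maps studied numerically in Ref. [8], where structures finer than the two regions matter. (b) With time-reversal symmetry the exact law will be different, and it is not known. (c) The bound (12) does not cover $0<\gamma<\gamma_{\rm nat}$, although Eq. (4) does. (d) The counting formula and the expansion in minors used below extend to any number of regions, so a hierarchy of barriers [4] should be accessible.

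## Supplemental Material

*Counting formula.*—We count eigenpairs by the Kac–Rice method, developed for non-Hermitian matrices in Ref. [15]. Our ensemble has no density in matrix space, so we give the argument in full. Write $T=EO$ and $v=T\psi$. Let $\psi_k$ and $v_k$ be the parts of these vectors in $A_k$, and let $\chi$ be the characteristic polynomial of $U$.

Almost surely there are $N-m$ nonzero eigenvalues, all simple, and their eigenvectors have five positive weights. To prove this it suffices to show that the exceptions lie in a proper algebraic subset of $GL(N_1)\times GL(N_2)$, because such a set meets $U(N_1)\times U(N_2)$ in a null set.

The rank of $U$ is $N-m$, and a generic diagonal $M$ gives $N-m$ distinct nonzero eigenvalues. This settles the claim on the eigenvalues. For the weights we count complex dimensions. If $\psi_1,\psi_2\ne0$, the equation $Mv=z\psi$ imposes $N$ conditions on $M$. The pairs $(z,[\psi])$ with a vanishing component form a set of dimension less than $N$. If $\psi$ lies in $A_k$ alone, then $\phi_k=0$, and there are $N_k$ conditions against $N_k-n$ dimensions.

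In a chart $\psi=(1,\zeta)$, consider the holomorphic map $\Psi(z,\zeta)=(U-z)\psi$ of $\mathbb C^N$ to itself. Its real Jacobian $\mathcal J$ equals $|\chi'(z)|^2$ at a zero. Let $f$ be continuous, with compact support in the part of the chart where $z\neq0$ and all five weights are positive. For an approximate identity $\varphi$ on $\mathbb C^N$, the area formula gives

$$
\int f\,\mathcal J\,\varphi(\Psi)=\int\varphi(b)\sum_{\Psi=b}f\;db .
$$

By Bézout's theorem the sum is bounded by $2^N\|f\|_\infty$ for almost all $b$. It is continuous at $b=0$ when the zeros are simple. The mean of the right side therefore tends to the mean of $\sum_{\Psi=0}f$.

On the left side, $M_kv_k$ is uniformly distributed on the sphere of radius $\|v_k\|$, and the mean of $\mathcal J$ given $Mv$ is continuous. The two constraints (2) have independent differentials, so the coarea formula gives the limit. In terms of normalized $\psi$ and the Fubini–Study volume $d[\psi]$, it reads

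$$
\mathbb E\sum f=\int f\,D\prod_{k=1}^2\frac{(N_k-1)!\;\delta(\|v_k\|^2-\lambda w_k)}{\pi^{N_k}(\lambda w_k)^{N_k-1}}\;d^2z\,d[\psi],\tag{S1}
$$

where $D=\mathbb E\big[\,|\chi'(z)|^2\;\big|\;Mv=z\psi\,\big]$. We show below that $D=\lambda^{N-1}Q$. The integrand then depends only on $\lambda$ and the weights, which proves the statement on directions.

The volume $d[\psi]$ induces the density $\pi^{N-1}\prod_cu_c^{n_c-1}/(n_c-1)!$ on the simplex of weights. Use $w_2,\phi_1,\phi_2,r_1$ as coordinates. The first delta function fixes $r_1$. Passing from $(\phi_1,\phi_2)$ to $(p_2,p_1)$ gives a factor $\lambda^2w_1w_2$. The second delta function becomes $\delta(\lambda(Sw_2-p_1))$ and gives $1/(\lambda S)$. Inserting Eq. (3) and $d^2z\to\pi\lambda\,d\gamma$, we obtain

$$
\rho=\mathcal C\,e^\gamma\epsilon^{m-1}(p_1p_2)^{n-1}\bar p_1^{\,L_1-1}\bar p_2^{\,L_2-1}S^{m-1}y^{-m}D .
$$

With $D=\lambda^{N-1}Q$ this is Eq. (4).

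*Determinant average.*—Multiplying $M$ by a phase, we may take $z=\sqrt\lambda$. A hat denotes a normalized vector. Under the condition $Mv=z\psi$, the matrix $M_k^{-1}$ maps $\hat\psi_k$ to $\hat v_k$. On the orthogonal complements in $A_k$ it is a Haar-distributed isometry $V_k$ of dimension $N_k-1$, and $V_1,V_2$ are independent.

Up to a sign, $\chi'(z)$ is the determinant of $z-U$ on $\mathbb C^N/\mathbb C\psi$. Hence $|\chi'|^2/\lambda^{N-1}$ is the squared modulus of the determinant of $M^{-1}-T/z$, compressed to a map $\psi^\perp\to v^\perp$.

Let $\mathcal S$ be the space of vectors $b=\sum_ct_c\psi_c$ spanned by the five components $\psi_c$ of $\psi$. On $\mathcal S^\perp$, the matrix $T$ is the same partial permutation as before, with each $n_c$ reduced by one. Its image there is orthogonal to $T\mathcal S$.

Put $\psi'=\sqrt{w_2}\,\hat\psi_1-\sqrt{w_1}\,\hat\psi_2$ and $v'=M^{-1}\psi'$. Let $e_k$ be the unit vector of $T\mathcal S$ in $A_k$ that is orthogonal to $v_k$. With $c_k=p_k\bar p_kw_k$ and suitable phases,

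$$
\begin{aligned}
\langle e_1,Tb\rangle/z&=\sqrt{c_1}\,(t_{\phi_2}-t_{r_1}),\qquad 
\langle e_2,Tb\rangle/z=\sqrt{c_2}\,(t_{\phi_1}-t_{r_2}),\\
\langle v',Tb\rangle/z&=\sqrt{w_1w_2}\,(p_1t_{\phi_2}+\bar p_1t_{r_1}-p_2t_{\phi_1}-\bar p_2t_{r_2}).
\end{aligned}
$$

The vector $\psi'$ has $t_c=\sqrt{w_2/w_1}$ in $A_1$ and $t_c=-\sqrt{w_1/w_2}$ in $A_2$. The $(v',\psi')$ element of $M^{-1}-T/z$ is therefore $P$. Taking its Schur complement gives

$$
|\chi'(z)|^2=\lambda^{N-1}P^2\,|\det(V_1\oplus V_2-B)|^2 .\tag{S2}
$$

Here $B=T/z$ on $\mathcal S^\perp$. The remaining columns of $B$ belong to $\mathcal S_1\oplus\mathcal S_2$, where $\mathcal S_k$ is the part of $\mathcal S$ in $A_k$ orthogonal to $\psi_k$. These spaces have dimensions two and one. On them $B$ has just two nonzero rows, $e_1$ and $e_2$, namely $\sqrt{c_1}(\alpha_1+\alpha_2)/P$ and $\sqrt{c_2}(\beta_1+\beta_2)/P$, with

$$
\begin{aligned}
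\alpha_1&=p_2t_{\phi_1}-(1+p_2)t_{r_1},&\alpha_2&=p_2t_{\phi_2}+\bar p_2t_{r_2},\\
\beta_1&=p_1t_{\phi_1}+\bar p_1t_{r_1},&\beta_2&=p_1t_{\phi_2}-(1+p_1)t_{r_2}.
\end{aligned}
$$

As linear forms on $\mathcal S_k$, the coordinates have scalar products $\langle t_c,t_{c'}\rangle=\delta_{cc'}/u_c-1/w_k$. On $\mathcal S_2$ put $\Delta=t_{\phi_2}-t_{r_2}$ and $q=\phi_2/w_2=\lambda y$. Then

$$
\alpha_2=(p_2-q)\Delta,\qquad \beta_2=(p_1+q)\Delta,\qquad \|\Delta\|^2=\frac{w_2}{\phi_2r_2}.
$$

We now average Eq. (S2) by the standard expansion in minors (see, e.g., Ref. [16]). Minors of $V_k$ are matrix elements of the irreducible representations on exterior powers. By Schur orthogonality, distinct minors are uncorrelated, and a $j\times j$ minor has mean square $\binom{N_k-1}{j}^{-1}$. Laplace expansion gives

$$
\mathbb E|\det(V_1\oplus V_2-B)|^2=\sum\frac{|\text{minor of }B|^2}{\binom{N_1-1}{j_1}\binom{N_2-1}{j_2}} .\tag{S3}
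$$

The sum runs over all minors with $j_k$ rows and $j_k$ columns in $A_k$.

Each minor is a product of a minor of the two-row block and a minor on $\mathcal S^\perp$. We multiply the squared minors of the two-row block by $P^2$ and sum over the choice of columns within each $\mathcal S_k$. The empty minor gives $W_1=P^2$. A single row with a column in its own region gives

$$
W_2=c_1\Big[\frac{p_2^2}{\phi_1}+\frac{(1+p_2)^2}{r_1}-\frac1{w_1}\Big],\qquad W_3=c_2(p_1+q)^2\|\Delta\|^2 .
$$

For both rows and one column in each region, we use $(p_1+q)\alpha_1-(p_2-q)\beta_1=P[qt_{\phi_1}-(1+q)t_{r_1}]$ and obtain

$$
W_4=c_1c_2\|\Delta\|^2\Big[\frac{q^2}{\phi_1}+\frac{(1+q)^2}{r_1}-\frac1{w_1}\Big].
$$

The two cases of a single row with a column in the other region add up to

$$
W_5=c_1(p_2-q)^2\|\Delta\|^2+c_2\Big[\frac{p_1^2}{\phi_1}+\frac{\bar p_1^2}{r_1}-\frac1{w_1}\Big].
$$

For both rows and both columns in $A_1$, we use $\alpha_1\wedge\beta_1=P\,t_{\phi_1}\wedge t_{r_1}$ and obtain

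$$
W_6=\frac{c_1c_2u_0}{\phi_1r_1w_1}.
$$

Substituting Eq. (3) turns these expressions into those of Table I.

A nonzero minor on $\mathcal S^\perp$ selects $\ell_k$ of the $L_k-1$ states staying in $A_k$, and some of the $n-1$ states crossing in each direction. Every selected state contributes $e^\gamma$ to the squared minor. Rows and columns balance in each region only if the two crossing numbers differ by $\sigma$, where $\sigma=0$ for $W_1,\dots,W_4$ and $\sigma=1$ for $W_5,W_6$.

If $j$ is the smaller crossing number, counting rows gives $j_k=\ell_k+j+d_k$, with $d_k$ as in Table I. Both parts of $W_5$ give the same $d_k$. The beta integral yields

$$
\sum_{\ell}\binom{L_k-1}{\ell}e^{\gamma\ell}\binom{N_k-1}{\ell+j}^{-1}=I_k(j).
$$

The coefficient of $W_i$ is therefore $K_i$, and $D=\lambda^{N-1}Q$. This proves Eq. (4).

*Quantum regime.*—Put $\gamma=g/N$, $p_2=x/N$, and $p_1=(x+g)\bar w/(Nw)$. As $N\to\infty$,

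$$
\mathcal C\sim\frac{N_1^{n+m}N_2^n}{(m-1)!\,(n-1)!^2},\qquad 
\frac{e^{-N_k\gamma}I_k}{N_k}\to\widehat I_k,\qquad 
N^2w^2W_i\to\widehat W_i .
$$

Moreover $\bar p_k^{\,L_k-1}\sim e^{-a_kNp_k}$, and $N^2dp_1dp_2=(x+g)w^{-2}\,dx\,dw$. At fixed $g>0$, the rescaled density is bounded by a polynomial in $Np_1$ and $Np_2$ times $e^{-cNP}$. Dominated convergence gives Eq. (7).

*Longest-lived states.*—Fix the dimensions and let $\gamma\le1$. Since $p_2,\epsilon\le y$, Table I gives $cP^2\le Q\le CS^2$. Hence

$$
\rho(\gamma)\asymp\gamma^{m-1}\int_0^1p_2^{n-1}(p_2+\epsilon)^{-m}dp_2 ,
$$

where the lower bound follows by restricting to $p_1>1/2>p_2$. This is Eq. (8).

On the set $w_1\ge t$ we have $S/y\le1/t$, so its mass is $O(\gamma^{m-1})$. For $m\ge n$ this is negligible compared with Eq. (8), and $w_1\to0$ in probability.

For $m<n$ we use that $W_1,\dots,W_4\to P^2$ and $W_5,W_6\to0$. By dominated convergence, the conditional density tends to a multiple of

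$$
p_1^{n-1}p_2^{n-m-1}P^{m+1}\bar p_1^{\,L_1-1}\bar p_2^{\,L_2-1},
$$

with $w_1=p_2/P$. Rescaling $P$ by $N$ and integrating over it gives Eq. (9) as $N\to\infty$.

*Classical derivation.*—The function $H$ tends to $-\infty$ at the boundary of the square, so it has a maximum. At any critical point define

$$
\tau=y/p_2>1,\qquad \xi=\frac{mw_2}{\tau-1}>0,\qquad \eta=n-\xi .
$$

Equation (11) then reads

$$
L_1p_1/\bar p_1=\eta+\xi\tau,\qquad L_2p_2/\bar p_2=\eta+\xi/\tau .\tag{S4}
$$

We claim that $\gamma\ge\gamma_{\rm nat}$ implies $\eta\ge0$. By the form of $F$, we have $\gamma<\gamma_{\rm nat}$ whenever

$$
n-\epsilon L_2>0\quad\text{and}\quad(\nu-\epsilon L_1)(n-\epsilon L_2)>n^2(1+\epsilon)^2 .\tag{S5}
$$

Suppose $\eta<0$. Then $\eta+\xi/\tau<n/\tau$. With $\epsilon=(\tau-1)p_2$, this gives $n-\epsilon L_2>n(1+\epsilon)/\tau$.

Next, $R=n+mw_2=\eta+\xi\tau$ satisfies $n\tau<R<\xi\tau$. Since $\epsilon/p_1=(\tau-1)w_1/(\tau w_2)$, we have $R\epsilon/p_1<mw_1$. Therefore

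$$
\nu-\epsilon L_1=\nu-R\epsilon/p_1+R\epsilon>R(1+\epsilon)>n\tau(1+\epsilon).
$$

Thus Eq. (S5) holds, which proves the claim. Equation (S5) also holds for $\epsilon<1/(8N)$, so $\gamma\ge\gamma_{\rm nat}$ implies $\epsilon\ge1/(8N)$.

Mark values at a critical point by a star. For an arbitrary point $(p_1,p_2)$ set

$$
X_k=p_k/p_k^*,\qquad \bar X_k=\bar p_k/\bar p_k^*,\qquad Y=y/y^*,\qquad Z=w_1^*/w_1 .
$$

With $\omega(x)=x-1-\ln x\ge0$, the difference $\mathcal E=H^*-H$ is exactly

$$
\mathcal E=\sum_{k}\big[L_k\,\omega(\bar X_k)+\eta\,\omega(X_k)\big]+\xi\big[\omega(Y)+\omega(X_1X_2/Y)\big]+m\,\omega(Z).\tag{S6}
$$

Indeed, the logarithms add up to $H^*-H$. For the remaining terms use $Y-1=(X_2-1)/\tau$ and $Z-1=w_2^*(X_1/Y-1)$. These give

$$
\xi(X_1X_2/Y-1)+m(Z-1)=\xi\tau(X_1-1),
$$

and the remaining terms then cancel by Eq. (S4).

For $\gamma\ge\gamma_{\rm nat}$ all coefficients in Eq. (S6) are nonnegative. Every critical point is then a strict and nondegenerate global maximum, so there is exactly one.

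Without the constraints (2), the sum $\sum_cn_c\ln(u_c/w_{k(c)})$ is maximal for $u_c/w_{k(c)}=n_c/N_{k(c)}$. At $\gamma_{\rm nat}$ the leading eigenvector of $F$ satisfies the constraints with these ratios. Hence $w_{\rm cl}(\gamma_{\rm nat})=\mu_{\rm nat}(A_1)$.

For $\Phi\to0$, the second of Eqs. (11) gives $p_2\to0$. The first reads $L_1/\bar p_1-m/S=n/p_1$, and its left side increases with $p_1$. In the limit, either this side vanishes, or it is nonnegative and $p_1=0$. Thus $S\to\max\{\epsilon,\,e^\gamma|\Omega|/|A_1|\}$. In Eq. (1), $\mu_{\rm nat}(A_1)\to0$ and $1-e^{-\gamma_{\rm nat}}\sim\Phi/|A_2|$. Together these limits give Eq. (13).

*Error bound.*—Assume $\gamma\ge\gamma_{\rm nat}$ and $L_k\ge\delta N$. Constants depend only on $\delta$. We first show

$$
\mathcal E\ge c\nu\,(w_1-w_{\rm cl})^2 .\tag{S7}
$$

For $m\ge n$ this follows from the last term of Eq. (S6), because $\omega(Z)\ge(w_1-w_1^*)^2/2$.

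For $m<n$ we may assume that $\kappa=\sqrt{\mathcal E/n}$ is small, since otherwise Eq. (S7) is trivial. If $\eta\ge n/2$, then $X_1$, $X_2$, and hence $Y$ are $1+O(\kappa)$. If $\xi\ge n/2$, then $Y$ and $X_1X_2/Y$ are $1+O(\kappa)$. In this case $\tau\le3$, so $X_2=1+\tau(Y-1)=1+O(\kappa)$ as well. In both cases $X_1/Y=1+O(\kappa)$. This is the ratio of $w_2/w_1$ to its value at the maximum, and Eq. (S7) follows.

It remains to show that large values of $\mathcal E$ are unlikely. Put $x_k=Np_k$ and $\theta_k=\ln(x_k/\bar p_k)$. By Eq. (4), the conditional distribution is proportional to $e^{-\mathcal E}J\,d\theta_1d\theta_2$, with $J=Q/S$.

By Table I, $yQ$ is a combination of monomials of degree at most three in $p_1,\bar p_1,p_2,\bar p_2$, with nonnegative coefficients. The same is true of $y$ and $S$. Consequently $\ln J$ is Lipschitz in $\theta$ with an absolute constant. Equation (11) and $\epsilon\ge1/(8N)$ give

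$$
\frac1{9\nu}\le x_k^*\le\frac\nu\delta,\qquad \bar p_k^*\ge\frac\delta2,\qquad L_kp_k^*\le\nu .\tag{S8}
$$

On the square $|\theta_k-\theta_k^*|\le\nu^{-1/2}$, the logarithms of $X_k$, $Y$, and $Z$ are $O(\nu^{-1/2})$, while $\ln\bar X_k=O(p_k^*\nu^{-1/2})$. Equations (S6) and (S8) give $\mathcal E\le C$ there, so

$$
\int e^{-\mathcal E}J\,d\theta\ge cJ^*/\nu .\tag{S9}
$$

For a global estimate we use $H^*\ge H(1/N,1/N)$ and $p_1/y\le8x_1$. With $\ln^-x=\max(0,-\ln x)$, this gives

$$
\mathcal E+2\ge\sum_k\big[L_k|\ln\bar p_k|+\ln^-x_k-\nu\ln(1+8x_k)\big].
$$

Now $L_k|\ln\bar p_k|\ge(\delta x_k+|\ln\bar p_k|)/2$ and $\nu\ln(1+8x)\le\delta x/4+8\nu^2/\delta$. It follows that

$$
x_k+|\theta_k|\le C(\mathcal E+\nu^2).
$$

The monomial form of $yQ$ and Eq. (S8) then give

$$
\frac J{J^*}\le\max(1,X_1,X_2,\bar X_1,\bar X_2)^3\,\frac{S^*y^*}{\epsilon^2}\le C\nu^5(\mathcal E+\nu^2)^3 .
$$

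The bound on $|\theta_k|$ also gives $\int e^{-\mathcal E/4}d\theta\le C\nu^4$. Hence $\int e^{-\mathcal E/2}J\,d\theta\le C\nu^{15}J^*$. Together with Eq. (S9), this yields for all $s>0$

$$
{\rm Prob}(\mathcal E>s\,|\,\gamma)\le C\nu^{16}e^{-s/2}.\tag{S10}
$$

Equations (S7) and (S10) prove Eq. (12). Integrating Eq. (12) against $\rho(\gamma)$ bounds the mean number of exceptional states by $CN\nu^{16}e^{-c\nu t^2}$, which proves the statement on individual states.

At fixed classical geometry and fixed $\gamma$, the function $\mathcal E$ is $N$ times a fixed function with a unique, nondegenerate minimum. Equation (S10) confines $\theta$ to a shrinking neighborhood of $\theta^*$, on which $J/J^*\to1$. Laplace's method then gives a Gaussian limit for $\sqrt N\,(w_1-w_{\rm cl})$. Its variance is positive because $\partial w_1/\partial p_1\ne0$.
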